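\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Ukn}{\mathcal{U}_{\mathbf{k},\mathbf{n}}(q)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\diag}{diag}

\title[Field extensions for direct sums of uniform $q$-matroids]{Field extensions for $(\mathbf{n},\mathbf{k})$-MRD codes and direct sums of uniform $q$-matroids}
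\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the degrees $m$ for which a direct sum of uniform $q$-matroids is $\fqm$-representable or, equivalently, for which an $(\bn,\bk)$-MRD code over $\fqm$ exists. For two summands, Borello, Polverino and Zullo asked whether $m\geq n_1+n_2$ is necessary. We answer affirmatively, through a lower bound that is quadratic in the parameters and holds for any number of summands. We then show that every $m\geq KR+2$ is sufficient, where $K$ and $R$ are the rank and the nullity of the sum; the degrees known before grow exponentially with the number of summands. The two bounds agree up to a constant factor, unless one summand carries almost all of the rank and almost all of the nullity. The lower bound is the exact minimum for infinite families with any number of summands, but not in general: for three copies of $\mU_{1,2}(q)$ the minimum is $7$ if $q=2$ and $6$ otherwise.
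\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An $\fqm$-linear maximum rank distance (MRD) code of length $n$, dimension $0<k<n$ and minimum distance $n-k+1$ exists exactly when $m\geq n$; see \cite{Del,Gab}. In the language of $q$-matroids \cite{JP}, this determines the fields over which the uniform $q$-matroid $\mU_{k,n}(q)$ is representable. This paper deals with the same problem for the direct sum
\[
\Ukn=\mU_{k_1,n_1}(q)\oplus\cdots\oplus\mU_{k_t,n_t}(q),\qquad t\geq 2,\quad 1\leq k_i<n_i,
\]
in the sense of Ceria and Jurrius \cite{CJ}. In contrast with classical matroids, a direct sum may need a larger field than its summands, and it may have no representation at all \cite{GLJrep}. By \cite{AJNZ,BPZ}, the $\fqm$-representability of $\Ukn$ is equivalent to the existence of a $\bk$-scattered subspace with respect to the hyperplanes, and to the existence of an $(\bn,\bk)$-MRD code. We write $\mu$ for the smallest $m$ for which these objects exist. The determination of $\mu$ was posed as an open problem in both papers.

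Let $r_i=n_i-k_i$, and let $N$, $K$ and $R$ be the sums of the $n_i$, of the $k_i$ and of the $r_i$. Alfarano, Jurrius, Neri and Zullo \cite{AJNZ} proved that $\Ukn$ is representable when $m=m_1\cdots m_t$ with $m_i\geq n_i$ pairwise coprime. Fulcher \cite{Ful} gave another proof of representability through transversal $q$-matroids, for which a construction of Saaltink \cite{Saa} uses degree $N^K$. For two summands of rank one it is known that $\mu=2\max\{n_1,n_2\}$; see \cite{NPSZ,AJNZ}. Borello, Polverino and Zullo \cite{BPZ} proved that $(\bn,\bk)$-MRD codes are closed under duality and found their weight distribution for $t=2$. From it they obtained $\mu\geq n_1+n_2$ for nine further sets of parameters, and they asked whether this inequality always holds \cite[Question 2.34]{BPZ}.

We show that the relevant quantity is not the length, but
\begin{equation}\label{eq:lambda}
\lambda=\max_{\emptyset\neq I\subsetneq[t]}\Big(1+\sum_{i\in I}k_i\Big)\Big(1+\sum_{j\notin I}r_j\Big).
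\end{equation}
Our main result (Theorems \ref{thm:lower} and \ref{thm:count}) is that, for all $q$, $t$, $\bn$ and $\bk$,
\[
\Ukn \text{ is $\fqm$-representable for no } m<\lambda \text{ and for every } m\geq KR+2 .
\]
Together with two constructions based on subfields, this has the following consequences.
\begin{itemize}
\item We always have $\mu\geq N$. This answers the question of \cite{BPZ} for any number of summands, and equality can hold only in four special situations (Corollary \ref{cor:N}).
\item If the summands have equal lengths or equal ranks, then $\lambda\leq\mu\leq\frac92\lambda$. More generally, $\mu$ has the order of magnitude of $\lambda$ unless one summand carries almost all of both $K$ and $R$ (Theorem \ref{thm:order}). For $t$ copies of $\mU_{k,n}(q)$ we get $\mu=\Theta(t^2k(n-k))$, whereas the earlier constructions need degree at least $n^t$.
\item If $k_1=1$, then $\mu=\lambda=Kn_1$, provided that $t=2$ and $n_1\geq n_2$, or that $t$ is arbitrary and $n_1$ is large with respect to the other summands (Theorem \ref{thm:exact}).
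\item The equality $\mu=\lambda$ fails in general, and $\mu$ may depend on $q$ (Theorem \ref{thm:three}).
\end{itemize}
We do not determine $\mu$ for all parameters, and when one summand dominates, even its order of magnitude remains open in general; see Question \ref{q:open}.

The lower bound uses no weight distribution. It comes from a dimension count which is valid for arbitrary $q$-matroids, and which extends the bound of \cite[Theorem 4.4]{NPSZ} on linear sets with two points of complementary weights. The constructions add one uniform summand at a time. They use Moore matrices, as Gabidulin codes do, or a common complement of a family of subspaces, as is customary in the study of generic MRD codes \cite{NHRR,GR}.

\subsection*{Organization of the paper}
In Section \ref{sec:prelim}, we fix the notation and state the known results that we need. In Section \ref{sec:lower}, we prove the lower bound. In Section \ref{sec:upper}, we give a criterion for adding a uniform summand to a representation and derive three constructions from it. In Section \ref{sec:cons}, we compare the bounds, compute $\mu$ for several families and list the remaining questions.

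\section{Direct sums of $q$-matroids, codes and subspaces}\label{sec:prelim}

In this section, we collect the definitions and the results on direct sums on which our proofs rely. If $V$ is a subspace of $\fq^n$ and $F$ is an extension of $\fq$, then $V_F$ is the $F$-span of $V$ in $F^n$. We use the same notation for other base fields, and we extend linear maps to these spans without changing their names.

\subsection{Preliminaries on $q$-matroids}

A \textbf{$q$-matroid} $\mM=(E,\rho)$ consists of a finite-dimensional $\fq$-vector space $E$ and a monotone, submodular, integer-valued function $\rho$ on its subspaces, with $0\leq\rho(V)\leq\dim V$. Its \textbf{rank} is $\rho(E)$ and its \textbf{nullity} is $\dim E-\rho(E)$. A subspace $V$ is \textbf{independent} if $\rho(V)=\dim V$, and \textbf{dependent} otherwise. A \textbf{basis} is an independent space of dimension $\rho(E)$, a \textbf{circuit} is a minimal dependent space, and a \textbf{flat} is a subspace whose rank increases whenever a vector outside it is added. Subspaces of independent spaces are independent, every independent space lies in a basis, and $\rho(V)$ is the largest dimension of an independent subspace of $V$; see \cite{JP}.

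A matrix $G$ with $n$ columns over $F=\fqm$ defines a $q$-matroid on $\fq^n$ by $\rho(V)=\dim_F G(V_F)$. We say that $G$ \textbf{represents} it, and that it is \textbf{$F$-representable}. Enlarging $F$ does not change this $q$-matroid. The \textbf{uniform} $q$-matroid $\mU_{k,n}(q)$ on $\fq^n$ has $\rho(V)=\min\{k,\dim V\}$. For $0<k<n$, it is $\fqm$-representable if and only if $m\geq n$.

The \textbf{direct sum} of $\mM_1=(E_1,\rho_1)$ and $\mM_2=(E_2,\rho_2)$ is the $q$-matroid on $E_1\oplus E_2$ with
\[
\rho(V)=\dim V+\min_{Y\leq V}\big(\rho_1(\pi_1Y)+\rho_2(\pi_2Y)-\dim Y\big),
\]
where $\pi_i$ is the projection onto $E_i$. It has rank $\rho_1(E_1)+\rho_2(E_2)$, its restriction to $E_i$ is $\mM_i$, and the operation is commutative and associative \cite{CJ,GLJdec}. By definition, $V$ is independent in $\mM_1\oplus\mM_2$ if and only if
\begin{equation}\label{eq:indep}
\rho_1(\pi_1Y)+\rho_2(\pi_2Y)\geq\dim Y\qquad\text{for every } Y\leq V.
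\end{equation}

\begin{theorem}[{\cite[Theorem 3.4]{GLJrep}}]\label{thm:diag}
If $\mM_1\oplus\mM_2$ is $\fqm$-representable, then it is represented over $\fqm$ by a block diagonal matrix $\diag(G_1,G_2)$ in which $G_i$ represents $\mM_i$.
\end{theorem}

The ground space of $\Ukn$ is $E_1\oplus\cdots\oplus E_t$, with $E_i=\fq^{n_i}$. For $I\subseteq[t]=\{1,\dots,t\}$, we put
\[
E_I=\bigoplus_{i\in I}E_i,\qquad K_I=\sum_{i\in I}k_i,\qquad R_I=\sum_{i\in I}r_i .
\]

\begin{theorem}[{\cite[Theorem 2.2]{AJNZ}}]\label{thm:indep}
A subspace $V$ is independent in $\Ukn$ if and only if $\dim(V\cap E_I)\leq K_I$ for every $I\subseteq[t]$.
\end{theorem}

The same description clearly holds for a single summand.

\subsection{Three equivalent existence problems}

The \textbf{weight} of a vector over $\fqm$ is the $\fq$-dimension of the span of its entries.

\begin{definition}[\cite{AJNZ,BPZ}]
Let $n_i\leq m$ for every $i\in[t]$.
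\begin{itemize}
\item An \textbf{$(\bn,\bk)$-MRD code} is a direct sum $\C_1\oplus\cdots\oplus\C_t$ of MRD codes $\C_i\leq\fqm^{n_i}$ of dimension $k_i$, in which every codeword with $t$ non-zero components has weight at least $R+1$.
\item Let $U_i$ be an $n_i$-dimensional $\fq$-subspace of $\fqm^{k_i}$ which meets each hyperplane in dimension less than $k_i$. The subspace $U_1\oplus\cdots\oplus U_t$ of $\fqm^K$ is \textbf{$\bk$-scattered with respect to the hyperplanes}, of type $\bn$, if it meets in dimension less than $K$ each hyperplane that contains none of the summands $\fqm^{k_i}$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.4]{AJNZ}, \cite[Theorem 3.5 and Corollary 3.7]{BPZ}}]\label{thm:equiv}
Let $m\geq\max_i n_i$. The following are equivalent:
\begin{enumerate}
\item $\Ukn$ is $\fqm$-representable;
\item there is an $(\bn,\bk)$-MRD code over $\fqm$;
\item there is a $\bk$-scattered subspace with respect to the hyperplanes of type $\bn$ in $\fqm^K$;
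\item $\mU_{\bn-\bk,\bn}(q)$ is $\fqm$-representable.
\end{enumerate}
\end{theorem}

Condition (1) forces $m\geq\max_i n_i$, by restriction to the summands. Hence all our results on $\Ukn$ apply to codes and to subspaces as well. We refer to the equivalence of (1) and (4) as \textbf{duality}. It exchanges $K$ and $R$, and it preserves $\lambda$ and $\mu$.

\section{A lower bound on the degree}\label{sec:lower}

In this section, we show that a circuit of one summand and a maximal proper flat of another one multiply the degree of the extension. We first do so for arbitrary $q$-matroids, and then we specialize to the uniform case.

\begin{theorem}\label{thm:general}
Suppose that $\mM_1=(E_1,\rho_1)$ has a circuit of dimension $a$, and that $\mM_2=(E_2,\rho_2)$ has a flat of rank $\rho_2(E_2)-1$ and of codimension $b$ in $E_2$. If $\mM_1\oplus\mM_2$ is $\fqm$-representable, then $m\geq ab$.
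\end{theorem}

\begin{proof}
Let $F=\fqm$ and let $G=\diag(G_1,G_2)$ be as in Theorem \ref{thm:diag}. Let $V=\langle v_1,\dots,v_a\rangle_{\fq}$ be the circuit, and choose $w_1,\dots,w_a\in F$, not all zero, with $\sum_i w_iG_1v_i=0$. Let $H$ be the flat, let $B\leq H$ be independent of dimension $\rho_2(H)$, and let $T$ be a complement of $H$ in $E_2$. The space $G_2(B_F)=G_2(H_F)$ is a hyperplane of $G_2((E_2)_F)$, so it is the kernel of an $F$-linear form $f$ on the latter.

Assume that $m<ab$. Then the $\fq$-linear map
\[
T^a\longrightarrow F,\qquad (z_1,\dots,z_a)\longmapsto\sum_{i=1}^a w_if(G_2z_i)
\]
has a non-zero element $(z_1,\dots,z_a)$ in its kernel. Consider
\[
X=\langle v_1+z_1,\dots,v_a+z_a\rangle_{\fq}\oplus B .
\]
We have $\sum_i w_iG(v_i+z_i)=(0,\sum_i w_iG_2z_i)\in G(B_F)$. Thus $G$ is not injective on $X_F$, and $X$ is dependent.

We now check that $X$ satisfies \eqref{eq:indep}, which gives a contradiction. Let $Y\leq X$. Since $X\cap E_2=B$, we have
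\[
\dim Y=\dim\pi_1Y+\dim(Y\cap B)\qquad\text{and}\qquad\rho_2(\pi_2Y)\geq\rho_2(Y\cap B)=\dim(Y\cap B).
\]
If $\pi_1Y\neq V$, then $\pi_1Y$ is independent and \eqref{eq:indep} holds for $Y$. If $\pi_1Y=V$, then $\rho_1(\pi_1Y)=\dim\pi_1Y-1$. In this case, choose $i$ with $z_i\neq0$. For some $h\in B$ we have $v_i+z_i+h\in Y$, so $\pi_2Y$ contains the vector $z_i+h\notin H$. As $H$ is a flat, $G_2(z_i+h)\notin G_2(H_F)$. Therefore $\rho_2(\pi_2Y)\geq\dim(Y\cap B)+1$, and \eqref{eq:indep} holds again.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\Ukn$ is $\fqm$-representable, then $m\geq\lambda$. In particular, for $t=2$,
\[
m\geq\max\{(k_1+1)(n_2-k_2+1),\ (k_2+1)(n_1-k_1+1)\}.
\]
\end{theorem}

\begin{proof}
Let $[t]=I\sqcup J$ with $I$ and $J$ non-empty. Let $\mM_1$ and $\mM_2$ be the sums of the summands indexed by $I$ and by $J$.

For $i\in I$, choose $V_i\leq E_i$ of dimension $k_i$ and $u_i\in E_i\setminus V_i$, and put
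\[
V=\bigoplus_{i\in I}V_i\ \oplus\ \Big\langle\sum_{i\in I}u_i\Big\rangle_{\fq}.
\]
Then $\dim V=K_I+1$, and $\dim(V\cap E_{I'})=K_{I'}$ for every $I'\subsetneq I$. By Theorem \ref{thm:indep}, $V$ is a circuit of $\mM_1$.

For $j\in J$, choose $H_j\leq E_j$ of dimension $k_j-1$ and $u_j\in E_j\setminus H_j$, and put
\[
H=\bigoplus_{j\in J}H_j\ \oplus\ \Big\{\sum_{j\in J}c_ju_j\colon c_j\in\fq,\ \sum_{j\in J}c_j=0\Big\}.
\]
Then $\dim(H\cap E_{J'})=K_{J'}-1$ for every non-empty $J'\subseteq J$. By Theorem \ref{thm:indep}, $H+\langle e\rangle_{\fq}$ is independent for every $e\in E_J$. Hence $H$ is a flat of $\mM_2$ of rank $K_J-1$, and its codimension in $E_J$ is $R_J+1$. Theorem \ref{thm:general} gives $m\geq(K_I+1)(R_J+1)$.
\end{proof}

\begin{remark}
For $t=2$ the argument has a short translation in terms of codes. Let $c_2\in\C_2$ have weight $r_2+1$, and let $W$ be the $\fq$-span of its entries. Asking that the first $k_1+1$ entries of $c_1\in\C_1$ lie in $W$ imposes $(k_1+1)(m-r_2-1)$ linear conditions over $\fq$ on a space of dimension $mk_1$. If $m<(k_1+1)(r_2+1)$, there is a solution $c_1\neq0$. Then $(c_1,c_2)$ has weight at most $(r_2+1)+(r_1-1)=R$.
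\end{remark}

We can now answer the question of \cite{BPZ}.

\begin{corollary}\label{cor:N}
If an $(\bn,\bk)$-MRD code over $\fqm$ exists, then $m\geq n_1+\cdots+n_t$. If equality holds then, up to the order of the summands, $\Ukn$ is one of
\[
\mU_{1,n}(q)^{\oplus2},\qquad\mU_{n-1,n}(q)^{\oplus2},\qquad\mU_{1,2}(q)\oplus\mU_{k,2k}(q),\qquad\mU_{1,2}(q)^{\oplus3}.
\]
\end{corollary}

\begin{proof}
We use Theorems \ref{thm:equiv} and \ref{thm:lower} and the identity $(x+1)(y+1)=2(x+y)+(x-1)(y-1)$. For every partition $[t]=I\sqcup J$ into non-empty sets,
\[
2m\geq(K_I+1)(R_J+1)+(K_J+1)(R_I+1)=2N+(K_I-1)(R_J-1)+(K_J-1)(R_I-1)\geq2N .
\]
If $m=N$, then every such partition satisfies
\[
(K_I-1)(R_J-1)=(K_J-1)(R_I-1)=0\qquad\text{and}\qquad K_I+R_J=K_J+R_I .
\]
For $t\geq4$ this fails when $|I|,|J|\geq2$. For $t=3$, the choice $I=\{i\}$ gives $k_i=r_i=1$ for each $i$. For $t=2$ there are four possibilities: $k_1=k_2=1$ and $r_1=r_2$; $r_1=r_2=1$ and $k_1=k_2$; $k_1=r_1=1$ and $k_2=r_2$; $k_2=r_2=1$ and $k_1=r_1$.
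\end{proof}

\section{Adding a uniform summand}\label{sec:upper}

In this section, we build representations one summand at a time. Let $\mM=(E',\rho')$ be a $q$-matroid of rank $k'$, represented by a matrix $G'$ over $F=\fqm$. Let $1\leq k<n$ and $E''=\fq^n$, and let $\pi'$ and $\pi''$ be the two projections of $E'\oplus E''$. With each basis $X$ of $\mM\oplus\mU_{k,n}(q)$ we associate the subspace
\[
Y_X=\{\pi''(x)\colon x\in X_F,\ G'\pi'(x)=0\}\leq F^n .
\]

\begin{lemma}\label{lem:step}
Each $Y_X$ has dimension $k$. If $H\in F^{k\times n}$ is injective on every $Y_X$, then $\diag(G',H)$ represents $\mM\oplus\mU_{k,n}(q)$.
\end{lemma}

\begin{proof}
We have $\dim X=k'+k$. Condition \eqref{eq:indep} with $Y=X$ gives $\rho'(\pi'X)=k'$, so the kernel $Z$ of $G'\pi'$ on $X_F$ has dimension $k$. Condition \eqref{eq:indep} with $Y=X\cap E'$ shows that $G'$ is injective on $(X\cap E')_F=X_F\cap E'_F$. Hence $\pi''$ is injective on $Z$, and $\dim Y_X=k$.

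Let $G=\diag(G',H)$. By assumption $H\pi''$ is injective on $Z$, so $G$ is injective on $X_F$. Thus $G$ is injective on $V_F$ whenever $V$ is independent in the direct sum. If $V$ is dependent, then by \eqref{eq:indep} some $Y\leq V$ satisfies
\[
\dim_F G(Y_F)\leq\rho'(\pi'Y)+\min\{k,\dim\pi''Y\}<\dim Y,
\]
and $G$ is not injective on $V_F$. The two $q$-matroids have the same independent spaces, so they coincide.
\end{proof}

\subsection{Towers of fields}

Let $L\subseteq F$ be finite fields with $[F:L]\geq n$, and let $\beta_1,\dots,\beta_n\in F$ be linearly independent over $L$. We call $(\beta_j^{|L|^{i-1}})_{i\in[s],\,j\in[n]}$ an $s\times n$ \textbf{Moore matrix} for $F/L$. It is injective on $Y_F$ for every subspace $Y\leq L^n$ of dimension at most $s$. Indeed, it maps a basis of $Y$ to the columns of another Moore matrix, and square Moore matrices are invertible \cite[Lemma 3.51]{LN}.

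\begin{theorem}\label{thm:tower}
Let $\mM$ be an $\F_{q^a}$-representable $q$-matroid of rank $k'$. Then $\mM\oplus\mU_{k,n}(q)$ is $\F_{q^{ab}}$-representable in each of the following cases:
\begin{enumerate}
\item $b\geq n$;
\item $a\geq n$ and $b\geq k'+k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L=\F_{q^a}$ and $F=\F_{q^{ab}}$, and take $G'$ with entries in $L$. Then every $Y_X$ is spanned by vectors of $L^n$. In case (1), a $k\times n$ Moore matrix $H$ for $F/L$ satisfies the hypothesis of Lemma \ref{lem:step}.

In case (2), let $P$ be a $(k'+k)\times n$ Moore matrix for $L/\fq$, and let $H_0$ be a $k\times(k'+k)$ Moore matrix for $F/L$. Since $\dim\pi''X\leq k'+k$, the matrix $P$ is injective on $(\pi''X)_F$, which contains $Y_X$. The image $P(Y_X)$ has dimension $k$ and is spanned by vectors over $L$, so $H_0$ is injective on it. Hence Lemma \ref{lem:step} applies to $H=H_0P$.
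\end{proof}

Part (1) shows that the sum of a representable $q$-matroid and a uniform one is always representable. By induction, it also removes the coprimality assumption from \cite[Theorem 3.2]{AJNZ}. For $k'=k=1$, part (2) gives the subspaces $\{x+\xi x^q\}$ used in \cite{RRT,NPSZ}. Combining both parts with duality, we obtain the following.

\begin{corollary}\label{cor:two}
Let $t=2$ and $n_1\geq n_2$. Then $\Ukn$ is $\F_{q^{ab}}$-representable for all $a\geq n_1$ and $b\geq\min\{n_2,K,R\}$.
\end{corollary}

\subsection{Common complements}

The next two constructions rest on a standard fact, whose proof we include.

\begin{lemma}\label{lem:complement}
Let $Y_1,\dots,Y_s$ be $k$-dimensional subspaces of $F^n$, with $s\leq|F|$. Then some $H\in F^{k\times n}$ is injective on all of them.
\end{lemma}

\begin{proof}
Suppose that $T\leq F^n$ meets every $Y_i$ trivially and that $\dim T<n-k$. The union of the proper subspaces $T+Y_i$ has at most $1+s(|F|^{n-1}-1)<|F|^n$ elements. Adding to $T$ a vector outside this union preserves the trivial intersections. So we reach $\dim T=n-k$, and we take $H$ with kernel $T$.
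\end{proof}

The number of $x$-dimensional subspaces of $\fq^{x+y}$ satisfies
\begin{equation}\label{eq:gauss}
\qbin{x+y}{x}<q^{xy}\prod_{i\geq1}(1-q^{-i})^{-1}<4q^{xy}\leq q^{xy+2},
\end{equation}
and for $q\geq3$ the constant $4$ can be replaced by $2$.

\begin{theorem}\label{thm:count}
The $q$-matroid $\Ukn$ is $\fqm$-representable for every $m\geq KR+2$. If $q\geq3$, this holds for every $m\geq KR+1$.
\end{theorem}

\begin{proof}
Since $m\geq KR+1\geq N>n_1$, the first summand is $\fqm$-representable. Suppose that the sum of the first $j-1$ summands is represented over $\fqm$. The sum of the first $j$ summands has rank at most $K$ and nullity at most $R$. By \eqref{eq:gauss}, it has at most $q^m$ bases. Hence there are at most $q^m$ subspaces $Y_X$, and Lemmas \ref{lem:complement} and \ref{lem:step} give a representation of this sum.
\end{proof}

If a summand of rank one is represented by a subfield, then many bases give the same subspace $Y_X$, and the count improves. A related use of an auxiliary field, to reduce the number of conditions in a random construction of $h$-scattered subspaces, appears in \cite{GN}.

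\begin{theorem}\label{thm:subfield}
Let $k_1=1$ and $n_1\geq K(r_2+\cdots+r_t-1)+2$. Then $\Ukn$ is $\F_{q^{n_1b}}$-representable for every $b\geq K$.
\end{theorem}

\begin{proof}
Let $L=\F_{q^{n_1}}$ and $F=\F_{q^{n_1b}}$. Let $G_1$ be a row vector whose entries form an $\fq$-basis of $L$; it represents $\mU_{1,n_1}(q)$. Let $2\leq j\leq t$, and suppose that $\diag(G_1,\dots,G_{j-1})$ represents the sum of the first $j-1$ summands over $F$. Put
\[
D=E_2\oplus\cdots\oplus E_j,\qquad\kappa=k_1+\cdots+k_j,\qquad\nu=r_2+\cdots+r_j,
\]
so that $\dim D=\kappa+\nu-1\geq\kappa$. Let $\pi_D$ be the projection onto $D$. For a basis $X$ of the sum of the first $j$ summands, define
\[
Z_X=\{\pi_D(x)\colon x\in X_L,\ G_1\pi_1(x)=0\}\leq D_L .
\]
This space determines $Y_X$, because
\[
Y_X=\{\pi_j(z)\colon z\in(Z_X)_F,\ G_i\pi_i(z)=0\text{ for }2\leq i<j\}.
\]

By Theorem \ref{thm:indep}, $X\not\subseteq D$ and $\dim(X\cap E_1)\leq1$. The first fact shows that the kernel of $G_1\pi_1$ on $X_L$ has dimension $\kappa-1$. The second one shows that $\pi_D$ is injective on this kernel. Thus $\dim_LZ_X=\kappa-1$, and $Z_X$ is a hyperplane of $V_L$ for any $\kappa$-dimensional $\fq$-subspace $V\leq D$ containing $\pi_DX$.

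By \eqref{eq:gauss}, the number of $\kappa$-dimensional subspaces of $D$ is less than $q^{\kappa(\nu-1)+2}\leq q^{n_1}$. Therefore the number of distinct subspaces $Y_X$ is at most
\[
(q^{n_1}-1)\cdot\frac{q^{n_1\kappa}-1}{q^{n_1}-1}<q^{n_1K}\leq|F| .
\]
Lemmas \ref{lem:complement} and \ref{lem:step} provide the next block $G_j$, and the result follows by induction.
\end{proof}

\section{Consequences on the smallest field}\label{sec:cons}

In this section, we put the bounds together. We first determine the order of magnitude of $\mu$, then we give families with $\mu=\lambda$, and finally we solve completely a case in which this equality can fail.

\subsection{The order of magnitude}

\begin{theorem}\label{thm:order}
The $q$-matroid $\Ukn$ is $\fqm$-representable for no $m<\lambda$ and for every $m\geq c\lambda$, where:
\begin{enumerate}
\item $c=9/2$, if $n_1=\cdots=n_t$ or $k_1=\cdots=k_t$;
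\item $c=4/\delta$, if $0<\delta\leq1/2$ and no index $i$ satisfies both $k_i>(1-\delta)K$ and $r_i>(1-\delta)R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{thm:lower} and \ref{thm:count}, it is enough to show that $KR+2\leq c\lambda$. Let $\Delta=\sum_{i\neq j}k_ir_j$. By \eqref{eq:lambda}, $\lambda\geq K_I(R-R_I)+3$ for every non-empty $I\subsetneq[t]$. Averaging over the sets $I$ of size $\lfloor t/2\rfloor$ gives
\begin{equation}\label{eq:average}
\lambda\geq\frac{\lfloor t^2/4\rfloor}{t(t-1)}\,\Delta+3\geq\frac{\Delta}{4}+3 .
\end{equation}

In case (1), we have
\[
t\sum_ik_ir_i-KR=\sum_{i<j}(k_i-k_j)(r_i-r_j)\leq0,
\]
so $\Delta\geq\frac{t-1}{t}KR$. Since $\lfloor t^2/4\rfloor\geq2t^2/9$ for $t\geq2$, inequality \eqref{eq:average} yields $\lambda\geq\frac29KR+3$.

In case (2), suppose first that $k_j\leq(1-\delta)K$ for all $j$. Then $\Delta=\sum_jr_j(K-k_j)\geq\delta KR$, and \eqref{eq:average} yields $\lambda\geq\frac\delta4KR+3$. Otherwise, some $i$ has $k_i>(1-\delta)K\geq K/2$, and then $R-r_i\geq\delta R$. The choice $I=\{i\}$ yields $\lambda\geq\frac\delta2KR+3$.
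\end{proof}

\begin{remark}
For $t=2$, Corollary \ref{cor:two} also covers summands of very different sizes. If $\delta\leq k_i/n_i\leq1-\delta$ for $i=1,2$, then $\delta^2n_1n_2<\lambda\leq\mu\leq n_1n_2$.
\end{remark}

\subsection{Exact values}

\begin{theorem}\label{thm:exact}
Let $k_1=1$, and suppose that one of the following holds:
\begin{enumerate}
\item $t=2$ and $n_1\geq n_2$;
\item $n_1\geq K(r_2+\cdots+r_t-1)+2$.
\end{enumerate}
Then $\mu=\lambda=Kn_1$ for every $q$. Dually, if $k_1=n_1-1$, and either (1) holds or $n_1\geq R(k_2+\cdots+k_t-1)+2$, then $\mu=\lambda=Rn_1$.
\end{theorem}

\begin{proof}
Taking $I=\{2,\dots,t\}$ in \eqref{eq:lambda} gives $Kn_1\leq\lambda$, and $\lambda\leq\mu$ by Theorem \ref{thm:lower}. The inequality $\mu\leq Kn_1$ follows from Corollary \ref{cor:two} in case (1), and from Theorem \ref{thm:subfield} in case (2). The last assertion follows by duality.
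\end{proof}

For one family we can describe all the admissible degrees.

\begin{proposition}\label{prop:product}
Let $n_1,n_2\geq2$. Then $\mU_{1,n_1}(q)\oplus\mU_{n_2-1,n_2}(q)$ is $\fqm$-representable if and only if $m\geq n_1n_2$.
\end{proposition}

\begin{proof}
Necessity is Theorem \ref{thm:lower}. Let $m\geq n_1n_2$ and $F=\fqm=\fq(\theta)$. We apply Lemma \ref{lem:step} with $G'=(1,\theta,\dots,\theta^{n_1-1})$ and with a matrix $H$ whose kernel is spanned by $w=(1,\theta^{n_1},\dots,\theta^{n_1(n_2-1)})$.

Suppose that $w\in Y_X$ for some basis $X$. The entries of $w$ are independent over $\fq$, so $\pi''X=E''$. As $\dim X=n_2$, the space $X$ is spanned by vectors $z_j+e_j$, where $z_j\in E'$ and $e_1,\dots,e_{n_2}$ is the standard basis of $E''$. Then $w\in Y_X$ means that $\sum_j\theta^{n_1(j-1)}G'z_j=0$. Since $1,\theta,\dots,\theta^{n_1n_2-1}$ are independent over $\fq$, all the $z_j$ vanish. So $X=E''$, which is dependent, a contradiction.
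\end{proof}

Table \ref{tab} compares our results with the nine cases computed in \cite{BPZ}. Its last column comes from Theorems \ref{thm:lower} and \ref{thm:exact} and Corollary \ref{cor:two}.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
$n_1$ & $n_2$ & $k_1$ & $k_2$ & \cite[Table 1]{BPZ} & this paper\\
\hline
3 & 3 & 1 & 2 & $\mu\geq6$ & $\mu=9$\\
4 & 4 & 1 & 2 & $\mu\geq8$ & $\mu=12$\\
4 & 4 & 1 & 3 & $\mu\geq8$ & $\mu=16$\\
4 & 4 & 2 & 2 & $\mu\geq8$ & $9\leq\mu\leq16$\\
5 & 5 & 1 & 2 & $\mu\geq10$ & $\mu=15$\\
5 & 5 & 1 & 3 & $\mu\geq10$ & $\mu=20$\\
5 & 5 & 1 & 4 & $\mu\geq10$ & $\mu=25$\\
5 & 5 & 2 & 2 & $\mu\geq10$ & $12\leq\mu\leq20$\\
5 & 5 & 2 & 3 & $\mu\geq10$ & $16\leq\mu\leq25$\\
\hline
\end{tabular}
\medskip
\caption{The smallest degree for two summands of small length.}
\label{tab}
\end{table}

\subsection{Three summands of length two}

The previous results may suggest that $\mu=\lambda$ always holds. We disprove this with $\mU_{1,2}(q)^{\oplus3}$, for which $\lambda=6$.

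Call a triple $(S_1,S_2,S_3)$ of $2$-dimensional $\fq$-subspaces of $F=\fqm$ \textbf{good} if
\[
\dim_{\fq}(c_1S_1+c_2S_2+c_3S_3)\geq4\qquad\text{for all } c_1,c_2,c_3\in F^* .
\]
This property does not depend on the order of the triple. By Theorem \ref{thm:equiv}(2), $\mU_{1,2}(q)^{\oplus3}$ is $F$-representable if and only if a good triple exists.

Let $\Phi\colon S_1\otimes S_2\otimes S_3\to F$ be the $\fq$-linear map given by multiplication. For a tensor $T$ and a linear form $\phi$ on $S_1$, let $T(\phi)\in S_2\otimes S_3$ be the contraction, which we view as a $2\times2$ matrix. We call $T$ \textbf{anisotropic} if $T(\phi)$ is invertible for every $\phi\neq0$.

\begin{lemma}\label{lem:good}
A triple is good if and only if every non-zero element of $\ker\Phi$ is anisotropic.
\end{lemma}

\begin{proof}
Neither condition changes when some $S_i$ is multiplied by an element of $F^*$. Suppose that the triple is not good. We may assume that $\dim(S_1+S_2+S_3)\leq3$. If the $S_i$ share a vector $s\neq0$, write $S_i=\langle s,s_i\rangle_{\fq}$ and take a non-trivial relation $b_0s+b_1s_1+b_2s_2+b_3s_3=0$ over $\fq$. Then
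\[
T=b_0\,s\otimes s\otimes s+b_1\,s_1\otimes s\otimes s+b_2\,s\otimes s_2\otimes s+b_3\,s\otimes s\otimes s_3
\]
is a non-zero element of $\ker\Phi$, and $T(\phi)$ is singular when $\phi(s)=0$. If they share no such vector, they form a triangle in a projective plane: $S_1=\langle u,v\rangle_{\fq}$, $S_2=\langle v,w\rangle_{\fq}$ and $S_3=\langle w,u\rangle_{\fq}$. Then $T=u\otimes v\otimes w-v\otimes w\otimes u$ is a non-zero element of $\ker\Phi$, and $T(\phi)$ is singular when $\phi(v)=0$.

Conversely, let $T\in\ker\Phi$ be non-zero and not anisotropic. For a suitable basis $s_1,s_1'$ of $S_1$, we can write $T=s_1\otimes A+b_1\,s_1'\otimes s_2\otimes s_3$ with $b_1\in\fq$ and $s_2,s_3\neq0$. After rescaling, $s_1=s_2=s_3=1$ and $S_i=\langle1,\alpha_i\rangle_{\fq}$, where $\alpha_1=s_1'$. Then $\Phi(T)=0$ is a non-trivial relation
\[
b_0+b_1\alpha_1+b_2\alpha_2+b_3\alpha_3+b\,\alpha_2\alpha_3=0
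\]
over $\fq$. If $b=0$, then $\dim(S_1+S_2+S_3)\leq3$. If $b\neq0$, replace $\alpha_2$ and $\alpha_3$ by $\alpha_2+b_3/b$ and $\alpha_3+b_2/b$. Now $\alpha_2\alpha_3\in S_1$, so $S_1+S_2+\alpha_2S_3=\langle1,\alpha_1,\alpha_2\rangle_{\fq}$. In both cases the triple is not good.
\end{proof}

\begin{theorem}\label{thm:three}
The $q$-matroid $\mU_{1,2}(q)^{\oplus3}$ is $\fqm$-representable if and only if $m\geq7$, or $m=6$ and $q\geq3$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:lower} excludes $m\leq5$. Let $L=\F_{q^2}$.

\smallskip
\emph{Case $m\geq7$.} Choose $\omega\in L\setminus\fq$, and put $P=z-\omega$ and $Q=z-\omega^q$ in $L[z]$. For $e=1,2,3$, let
\[
S_e=\{cP^e+c^qQ^e\colon c\in L\}\subseteq\fq[z].
\]
Evaluation at a generator of $F$ over $\fq$ is injective on polynomials of degree at most $6$. So we may regard the $S_e$ as subspaces of $F$, and still compute $\ker\Phi$ in $\fq[z]$. Over $L$, the space $S_e$ has basis $P^e,Q^e$. The eight products of these basis elements are the seven independent polynomials $P^jQ^{6-j}$, with $j=3$ occurring twice. Hence, over $L$, the kernel of $\Phi$ is spanned by
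\[
T=P\otimes P^2\otimes Q^3-Q\otimes Q^2\otimes P^3 .
\]
If $\phi\neq0$ is an $\fq$-linear form on $S_1$, then $\phi(Q)=\phi(P)^q\neq0$, so $T(\phi)$ is invertible. By Lemma \ref{lem:good}, the triple is good.

\smallskip
\emph{Case $m=6$ and $q\geq3$.} Write $F=L(\xi)$ and choose $\gamma\in L^*$ with $\gamma^{q+1}\neq1$. In the spirit of \cite{RRT}, put
\[
S_1=L,\qquad S_2=\{x+x^q\xi\colon x\in L\},\qquad S_3=\{y+\gamma y^q\xi\colon y\in L\}.
\]
Suppose that $W=c_1S_1+c_2S_2+c_3S_3$ has dimension at most $3$. As $W\supseteq c_1L$, the $L$-span of $W$ has $L$-dimension at most $2$. Moreover, $c_2s_2=c_3s_3$ for some non-zero $s_2=x+x^q\xi$ and $s_3=y+\gamma y^q\xi$. After multiplying $W$ by $s_3/c_2=s_2/c_3$, we may assume that it contains $s_3S_2+s_2S_3$. Its $L$-span then contains $s_3\langle1,\xi\rangle_L+s_2\langle1,\xi\rangle_L$. The equality $x^{q-1}=\gamma y^{q-1}$ would give $\gamma^{q+1}=1$, so $s_2$ and $s_3$ are coprime as linear polynomials in $\xi$. Hence this sum is $\langle1,\xi,\xi^2\rangle_L=F$, a contradiction. Thus the triple is good.

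\smallskip
\emph{Case $m=6$ and $q=2$.} Call a $2$-dimensional space of $2\times2$ matrices over $\F_2$ \emph{regular} if its non-zero elements are invertible. Each invertible matrix lies in exactly one regular space. Indeed, it suffices to check this for the identity matrix $\mathrm{I}$, and there are exactly two matrices $B$ with $B$ and $\mathrm{I}+B$ invertible, namely the roots of $z^2+z+1$.

Suppose that a good triple exists, with $S_i=\langle1,\alpha_i\rangle_{\F_2}$. Since $m=6$, there is a $2$-dimensional subspace $\mathcal K\leq\ker\Phi$. By Lemma \ref{lem:good}, $T(\phi)$ is invertible for all non-zero $T\in\mathcal K$ and $\phi\neq0$. Fixing one of the two arguments and letting the other one vary therefore gives a regular space. A space obtained by fixing $T$ and a space obtained by fixing $\phi$ share the matrix $T(\phi)$. So all these spaces coincide with a single space $\mathcal F$, and $\mathcal K\leq S_1\otimes\mathcal F$.

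Let $A\leq F$ be the image of $\mathcal F$ under the multiplication $S_2\otimes S_3\to F$. This map is injective, since an element $M\neq0$ of its kernel would give the non-anisotropic tensor $1\otimes M\in\ker\Phi$. Hence $\dim A=2$. On the other hand, $A+\alpha_1A=\Phi(S_1\otimes\mathcal F)$ has dimension at most $4-\dim\mathcal K=2$. Thus $\alpha_1A=A$, so $\alpha_1$ has degree $2$ over $\F_2$ and $S_1=\F_4$. Exchanging the roles of $S_1$ and $S_2$, we also get $S_2=\F_4$. But then $\dim(S_1+S_2+S_3)\leq3$, a contradiction.
\end{proof}

\begin{remark}
Equality $m=N$ does occur for the first two families of Corollary \ref{cor:N}, by Theorem \ref{thm:exact}. For the last one it occurs exactly when $q\geq3$, by Theorem \ref{thm:three}. We have not decided it for $\mU_{1,2}(q)\oplus\mU_{k,2k}(q)$ with $k\geq2$.
\end{remark}

We close with the two gaps that our bounds leave.

\begin{question}\label{q:open}
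Is $\mu/\lambda$ bounded by an absolute constant, also when one summand dominates? For $\mU_{1,s}(q)\oplus\mU_{s,s^2}(q)$, our results give only $2(s^2-s+1)\leq\mu\leq s^3$.
\end{question}

\begin{question}
For $t$ copies of $\mU_{1,2}(q)$, we have $\lfloor(t+2)^2/4\rfloor\leq\mu\leq t^2+2$. Does $\mu/t^2$ converge as $t\to\infty$ and, if so, to which value in $[1/4,1]$?
\end{question}

\end{document}
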